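\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\prim}{\operatorname{Prim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}

\title[Semiprojectivity via spaces of representations]{Semiprojectivity for subhomogeneous $C^*$-algebras\\ via spaces of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L85, 54C55, 54C65, 54F50}

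\begin{document}

\begin{abstract}
We give a short proof of Enders' characterization of the semiprojective and the projective subhomogeneous $C^*$-algebras. The proof takes place in the compact metric spaces formed by the unitary equivalence classes of all representations of a fixed dimension, and it needs neither extension theory nor the commutative case of the theorem. It passes through a further equivalent condition: these spaces are locally connected, and their small circles contain no irreducible representation.
\end{abstract}

\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras were introduced by Blackadar (\cite{Bla85}) as non-commutative counterparts of absolute neighborhood retracts (ANRs). Within the subhomogeneous $C^*$-algebras they have been determined completely by Enders (\cite[Theorem 5.1.2]{End16}), who found two descriptions. One asks that each stratum $\prim_n(A)$ of the primitive ideal space compactify to a one-dimensional ANR and be attached to the lower strata in a regular way. The other asks that $A$ arise from a one-dimensional non-commutative CW-complex (1-NCCW) by attaching a sequence of edges. The commutative case had been settled before by Chigogidze and Dranishnikov (\cite{CD10}) for projectivity and by S{\o}rensen and Thiel (\cite{ST12}) for semiprojectivity. In Theorem \ref{thm main} we reprove Enders' theorem in full, the projective version included.

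The proof in \cite{End16}, which is the only one we know of, starts from \cite{ST12} and adds one stratum at a time by means of a permanence theorem for extensions by homogeneous ideals. That theorem requires a close study of Busby maps, corona spaces and limits of multiplier algebras. It also draws on Lin's theorem on almost normal matrices, on Dixmier--Douady theory and on the results of \cite{End14}. We use none of this. Instead we regard $\prim_n(A)$ as an open subset of the compact metric space $Q_n$ of all $n$-dimensional representations up to unitary equivalence. Semiprojectivity of $A$ makes $Q_n$ locally connected and, by an index argument, keeps small circles away from $\prim_n(A)$. All the conditions on the primitive ideal space follow from these two facts by joining arcs. To obtain the limit structure, we choose continuous representatives for the irreducible representations and consider the elements of $A$ which are locally constant outside a finite graph. Finally, a quasicentral approximate unit carries lifts across an attached edge.

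Apart from textbook material, three results are quoted: the recognition of one-dimensional ANRs by their circles (Theorem \ref{thm ward}), Michael's selection theorem (Theorem \ref{thm michael}) and the semiprojectivity of 1-NCCWs (Theorem \ref{thm elp}). The first and the third are inputs to \cite{End16} as well.

Several ideas are inherited. The use of the Toeplitz extension against small circles comes from \cite{Lor97}, \cite{ST12} and \cite{End16}. First point maps, exhaustion by arcs and the approximate extension of lifts along an inductive system appear in \cite{CD10}, \cite{ST12} and \cite{End16}. Our Lemma \ref{lemma edge} is a relative form of Blackadar's homotopy lifting theorem (\cite{Bla12}), and its proof is close to the mapping cylinder arguments of Carri\'on and Schafhauser (\cite{CS23}) and of Shulman (\cite{Shu25}). Spaces of matrix representations are a familiar tool for subhomogeneous algebras, see for instance \cite{ENST15}.

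Section \ref{section prelim} collects what we need about arcs, representations and lifting problems. In section \ref{section constructions} we show that attaching edges preserves (semi)projectivity. Section \ref{section spaces} leads from semiprojectivity to the conditions on the primitive ideal space, and from these to the limit structure. The theorem is assembled in section \ref{section structure}.

\section{Preliminaries}\label{section prelim}

\subsection{Peano spaces and one-dimensional ANRs}

A \emph{Peano space} is a compact, locally connected metric space, not necessarily connected. ANRs and absolute retracts (ARs) are understood to be compact and metrizable, so they are Peano spaces. A \emph{circle} is a subspace homeomorphic to $S^1$. We write $\alpha X=X\cup\{\infty\}$ for the one-point compactification, in which $\infty$ is isolated if $X$ is compact.

The following facts are used freely (\cite[Chapters IV and VIII]{Nad92}). A sequence of continua in a compact metric space has a subsequence converging to a continuum in the Hausdorff metric. Continuous metric images of Peano spaces are Peano spaces. In a Peano space, connected open sets are arcwise connected, and for each $\epsilon>0$ there is $\eta>0$ such that distinct points at distance $<\eta$ are joined by an arc of diameter $<\epsilon$. In particular, the image of a path with distinct endpoints contains an arc between them.

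\begin{theorem}[\cite{War60}, {\cite[Chapter V]{Bor67}}]\label{thm ward}
Let $T$ be a non-empty Peano space. If the diameters of its circles have a positive lower bound, then $T$ is an ANR of dimension at most $1$. If $T$ is connected and has no circles, then it is an AR of dimension at most $1$.
\end{theorem}

\begin{definition}
Let $Y$ be a non-empty closed subset of a Peano space $T$. A \emph{chord} of $Y$ is an arc which meets $Y$ exactly in its two endpoints. An \emph{access arc} of $x\in T\setminus Y$ is an arc which starts at $x$ and meets $Y$ exactly in its other endpoint, called its \emph{foot}.
\end{definition}

Any arc from $x$ to $Y$ begins with an access arc. Hence for each $\epsilon>0$ there is $\eta>0$, independent of $Y$, such that
\begin{equation}\label{eq access}
0<\dist(x,Y)<\eta\quad\Longrightarrow\quad x\text{ has an access arc of diameter}<\epsilon.
\end{equation}

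\begin{lemma}\label{lemma foot}
Let $0<\delta\leq\infty$. Assume that $Y$ has no chord of diameter $<3\delta$ and that each point $x$ of a set $V\subseteq T\setminus Y$ has an access arc of diameter $<\delta$. Then the foot $r(x)$ of such an arc depends only on $x$, and $r\colon V\to Y$ is locally constant.
\end{lemma}

\begin{proof}
If $x'\in V$ is equal or sufficiently close to $x\in V$, the two are joined in $T\setminus Y$ by a path of diameter $<\delta$. Together with access arcs of $x$ and $x'$ of diameter $<\delta$, it forms a path of diameter $<3\delta$ between the two feet which meets $Y$ nowhere else. If the feet were distinct, its image would contain a chord.
\end{proof}

The next notion replaces the core used in \cite[Section 4]{ST12}.

\begin{definition}
Let $T$ be an ANR of dimension at most $1$ with a base point $\infty$. Consider the finite graphs in $T$ which contain $\infty$ and meet every component of $T$. Those of smallest Euler characteristic are called \emph{spines}.
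\end{definition}

\begin{lemma}\label{lemma spine}
Spines exist, and $\{\infty\}$ is a spine if $T$ is an AR. A spine $\Gamma$ has no chords. Every point of $T\setminus\Gamma$ has an access arc, and the union of $\Gamma$ with an access arc is a spine.
\end{lemma}

\begin{proof}
As $T$ has finitely many components, there are graphs $\Gamma$ of the kind considered. An ANR is homotopy dominated by a finite complex (\cite{Bor67}), so the group $[T,S^1]$ has finite rank $b$. Since $\dim T\leq 1$, every map $\Gamma\to S^1$ extends to $T$ (\cite[Theorem VI.4]{HW48}). Thus the first Betti number of $\Gamma$ is at most $b$, and $\chi(\Gamma)\geq 1-b$. So the minimum is attained. An AR is connected with $b=0$, and then $\{\infty\}$ attains it. Adding a chord lowers $\chi$ by one, while adding an access arc does not change it. Access arcs exist because the components of $T$ are arcwise connected.
\end{proof}

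\subsection{Subhomogeneous $C^*$-algebras and their representations}\label{section rep}

From now on $A$ is a separable $N$-subhomogeneous $C^*$-algebra, i.e.\ its irreducible representations have dimension at most $N$. Homomorphisms are $^*$-homomorphisms and need not be unital. We identify $\prim(A)$ with the set of classes of irreducible representations, and write $\prim_n(A)$ and $\prim_{\leq n}(A)$ for those of dimension $n$ and at most $n$. Points and the sets $\prim_{\leq n}(A)$ are closed. For $a\in A$ and $\lambda>0$ the set $\{y:\|y(a)\|>\lambda\}$ is open and $\{y:\|y(a)\|\geq\lambda\}$ is quasi-compact (\cite[Chapter 3]{Dix77}). For closed $S\subseteq\prim(A)$, let $I_S$ be the ideal of elements vanishing on $S$ and put $A_S=A/I_S$.

Let $\Rep_n$ be the space of all homomorphisms $A\to\M_n$ with the topology of pointwise convergence. It is compact, and a dense sequence $(a_j)$ in the unit ball of $A$ gives a unitarily invariant metric $d(\pi,\pi')=\sum_j2^{-j}\|\pi(a_j)-\pi'(a_j)\|$. The orbit space
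\[Q_n=\Rep_n/U(n)\]
is compact and is metrized by the distance between orbits, again denoted by $d$. The quotient map is open. The classes which are not irreducible form a compact subset $Z_n$ containing $0$, namely
\begin{equation}\label{eq Z}
Z_1=\{0\},\qquad Z_n=\bigcup_{0<m<n}\{\pi\oplus\pi':\pi\in Q_m,\ \pi'\in Q_{n-m}\}\quad(n>1).
\end{equation}
For $W\subseteq Q_n$ we denote by $\overline W$ the closure \emph{in $Q_n$}, and by $\supp W\subseteq\prim(A)$ the set of irreducible summands of members of $W$. Clearly $W$ is finite (countable) if and only if $\supp W$ is.

\begin{lemma}\label{lemma closure}
For $W\subseteq Q_n$, the closure of $\supp W$ in $\prim(A)$ is $\supp\overline W$.
\end{lemma}

\begin{proof}
An element of $A$ which vanishes on $W$ vanishes on $\overline W$, so $\supp\overline W$ lies in the closure. Let $y\notin\supp\overline W$. For each $\pi\in\overline W$ there is a contraction $a\in A$ with $y(a)=1$ and $\pi(a)=0$. By compactness, a finite product $b$ of such elements satisfies $y(b)=1$ and $\|\pi(b)\|<1/2$ for all $\pi\in\overline W$. Hence $y$ has a neighborhood missing $\supp W$.
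\end{proof}

It follows that $Q_n$ and $\prim(A)$ induce the same topology on $Q_n\setminus Z_n=\prim_n(A)$. Therefore
\[\alpha\prim_n(A)=Q_n/Z_n.\]
A \emph{section} over $W\subseteq Q_n$ is a continuous map $W\to\Rep_n$, $x\mapsto\sigma_x$, such that $\sigma_x$ lies in the class $x$.

\begin{lemma}\label{lemma tietze}
Let $S\subseteq\prim(A)$ and $U\subseteq\prim_n(A)\setminus S$ be such that $S$ and $S\cup U$ are closed, and let $\sigma$ be a section over $U$. For every $f\in\C_0(U,\M_n)$ there is $a\in I_S$ with $\|a\|=\|f\|$ and $\sigma_x(a)=f(x)$ for all $x\in U$.
\end{lemma}

\begin{proof}
Since $I_S/I_{S\cup U}$ has spectrum $U$, the section defines a homomorphism $I_S\to\C_0(U,\M_n)$. On its image the point evaluations are irreducible and pairwise inequivalent. So it is onto by the Stone--Weierstrass theorem \cite[11.1.6]{Dix77}, and $f$ has a preimage of the same norm.
\end{proof}

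A set-valued map $\Phi\colon T\to2^M$ between topological spaces is \emph{lower semicontinuous} if $\{t:\Phi(t)\subseteq S\}$ is closed for each closed $S\subseteq M$. Sections will come from the one-dimensional case of Michael's selection theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Mic56}}]\label{thm michael}
Let $T$ be a compact metric space of dimension at most $1$, let $M$ be a complete metric space, and let $\Phi\colon T\to2^M$ be lower semicontinuous with non-empty, closed, path connected values. Assume that every neighborhood $O$ of a point of $M$ contains a neighborhood $O'$ of that point such that, for all $t$, any two points of $\Phi(t)\cap O'$ are joined by a path in $\Phi(t)\cap O$. Then there is a continuous $g\colon T\to M$ with $g(t)\in\Phi(t)$ for all $t$.
\end{theorem}

\begin{lemma}\label{lemma section}
There is a section over every compact set $C\subseteq Q_n$ of dimension at most $1$. For each $\epsilon>0$ there is $\eta>0$ such that, if $\diam C<\eta$, the section can be chosen with image of diameter $<\epsilon$.
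\end{lemma}

\begin{proof}
We first show that every continuous $f\colon T\to Q_n$, with $T$ as in Theorem \ref{thm michael}, lifts to $\Rep_n$. Let $\Phi(t)\subseteq\Rep_n$ be the orbit $f(t)$. It is compact and path connected, and $\Phi$ is lower semicontinuous because the quotient map is open. If the remaining hypothesis failed for a neighborhood $O$ of $\pi$, there would be $\pi_k\to\pi$ and unitaries $u_k$ with $u_k\pi_ku_k^*\to\pi$ such that no path in $O$ joins $\pi_k$ to $u_k\pi_ku_k^*$ within their orbit. We may assume $u_k\to u$. Then $u$ lies in the unitary group of the commutant $\pi(A)'$, which is connected. Join $1$ to $u$ in this group, and $u$ to $u_k$ by a shortest path in $U(n)$. Conjugating $\pi_k$ along the way gives paths which converge uniformly to $\pi$, a contradiction.

This proves the first claim. If the second failed for some $\epsilon$, we could find counterexamples $C_k$ converging to a point $x\in Q_n$. The compact space $T=\{(x,0)\}\cup\bigcup_kC_k\times\{1/k\}$ has dimension at most $1$ by the sum theorem \cite[Theorem III.2]{HW48}. A lift of the projection $T\to Q_n$ yields sections over the $C_k$ whose images shrink to a point, again a contradiction.
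\end{proof}

\subsection{Semiprojective $C^*$-algebras}

A separable $C^*$-algebra $P$ is \emph{semiprojective} if, for all ideals $J_1\subseteq J_2\subseteq\cdots$ of a $C^*$-algebra $D$, each homomorphism $P\to D/\overline{\bigcup_mJ_m}$ lifts to some $D/J_m$. It is \emph{projective} if each homomorphism from $P$ to a quotient $D/J$ lifts to $D$. A \emph{1-NCCW} is an algebra of the form
\[\{(g,f)\in G\oplus\C([0,1],F):f(0)=\gamma_0(g),\ f(1)=\gamma_1(g)\},\]
where $\gamma_0,\gamma_1\colon G\to F$ are homomorphisms of finite-dimensional $C^*$-algebras.

\begin{theorem}[{\cite[Theorem 6.2.2]{ELP98}}]\label{thm elp}
Every 1-NCCW is semiprojective.
\end{theorem}

Units play no role here: the unitization of a 1-NCCW is a 1-NCCW with unital $\gamma_0,\gamma_1$, and an algebra is semiprojective if its unitization is. The next lemma is a special case of \cite[Theorem 4.1]{Bla12}.

\begin{lemma}\label{lemma near constant}
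Let $A$ be semiprojective, let $J$ be a proper ideal of a unital $C^*$-algebra $D$, and let $\pi\in\Rep_n$. If homomorphisms $\varphi_k\colon A\to\M_n\otimes D/J$ converge pointwise to $\pi\otimes1$, then for large $k$ they have lifts $A\to\M_n\otimes D$ which converge pointwise to $\pi\otimes1$.
\end{lemma}

\begin{proof}
Let $E$ be the algebra of sequences in $\M_n\otimes D$ with a limit in $\M_n\otimes1$, and $J_m$ the ideal of sequences in $\M_n\otimes J$ which vanish after the $m$-th term. Then $(\varphi_k)_k$ is a homomorphism to $E/\overline{\bigcup_mJ_m}$. Lift it to some $E/J_m$ and take the coordinates $k>m$.
\end{proof}

Let $\mathcal T$ be the Toeplitz algebra, with its symbol map onto $\C(S^1)$. The following unsolvable lifting problem takes the place of \cite[Proposition 2.3.6]{End16}.

\begin{lemma}\label{lemma index}
Let $\varphi\colon A\to\M_n\otimes\C(S^1)$ be a homomorphism such that $1+\varphi(a)=1_n\otimes f$ for some $a\in A$ and some $f\colon S^1\to S^1$ of degree one. Then $\varphi$ does not lift to $\M_n\otimes\mathcal T$.
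\end{lemma}

\begin{proof}
For a lift $\psi$, the operator $v=1+\psi(a)$ would be Fredholm of index $-n$. The unitization of $A$ embeds into a matrix algebra over a commutative $C^*$-algebra, so its bidual is finite. Hence $v$ lies in a finite von Neumann algebra. There the equivalent support projections of $v$ and $v^*$ have equivalent complements, so $v$ has index $0$.
\end{proof}

\section{Constructions with edges}\label{section constructions}

\subsection{Extending lifts across an edge}

Given a homomorphism $\pi\colon B\to\M_n$, we say that the pullback
\[P=\{(b,f)\in B\oplus\C([0,1],\M_n):f(0)=\pi(b)\}\]
is obtained from $B$ by \emph{attaching an edge of size $n$}. We always regard $B$ as a subalgebra of $P$ by means of $b\mapsto(b,\pi(b)\otimes1_{[0,1]})$. The homomorphisms $h_t(b,f)=(b,f(t\,\cdot))$ form a homotopy with
\[h_0(P)=B,\qquad h_1=\id_P,\qquad h_t|_B=\id_B.\]
This is all that is needed for the following version of \cite[Proposition 3.2.4]{End16}.

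\begin{lemma}\label{lemma edge}
Assume that $P$ is semiprojective. Let $\varphi\colon P\to D/J$ be a homomorphism and $\psi\colon B\to D$ a lift of $\varphi|_B$. Then there are lifts $\psi_k\colon P\to D$ of $\varphi$ with $\psi_k(b)\to\psi(b)$ for all $b\in B$.
\end{lemma}

\begin{proof}
We may assume that $D$ is separable and unital. Let $(u_k)$ be an approximate unit of $J$ which is quasicentral in $D$. Embed $D$ into $L=\ell^\infty(D)/c_0(J)$ by constant sequences. The class $w\in L$ of $(1-u_k)_k$ is a positive contraction which commutes with $D$ and annihilates $J$. Hence there is a homomorphism
\[\theta\colon\C([0,1],D)\to L,\qquad f\otimes x\mapsto f(w)x,\]
and it vanishes on $\C_0((0,1],J)$. For $p\in P$ choose $g_p\in\C([0,1],D)$ with $g_p(0)=\psi(h_0(p))$ and $g_p(t)+J=\varphi(h_t(p))$ for all $t$. This determines $g_p$ modulo $\C_0((0,1],J)$, so $\Psi(p)=\theta(g_p)$ defines a homomorphism $P\to L$.

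For $b\in B$ we can take $g_b$ constant, so $\Psi(b)=\psi(b)$. The quotient map $L\to\ell^\infty(D/J)$ sends $w$ to $1$, and hence $\Psi(p)$ to the constant sequence $\varphi(p)$. By semiprojectivity, $\Psi$ lifts to $\ell^\infty(D)/\bigoplus_{k\leq m}J$ for some $m$. The coordinates $\psi_k$, $k>m$, of this lift are as required.
\end{proof}

\subsection{Direct limits}

We pass to limits by the usual intertwining, as in \cite[Lemma 3.2.3]{End16}.

\begin{proposition}\label{prop limit}
Let $A_0\subseteq A_1\subseteq\cdots$ be a finite or infinite sequence of 1-NCCWs, each obtained from its predecessor by attaching an edge. Then $\varinjlim A_k$ is semiprojective. If $A_0=0$, it is projective.
\end{proposition}

\begin{proof}
By Theorem \ref{thm elp} all $A_k$ are semiprojective. For both claims it is therefore enough to show that $\varphi\colon\varinjlim A_k\to D/J$ lifts to $D$ whenever $\varphi|_{A_0}$ does. Choose increasing finite sets $\mathcal G_k\subseteq A_k$ whose union contains a dense subset of every $A_j$. Starting from a lift $\psi_0$ on $A_0$, Lemma \ref{lemma edge} provides lifts $\psi_k\colon A_k\to D$ of $\varphi|_{A_k}$ with $\|\psi_{k+1}(a)-\psi_k(a)\|<2^{-k}$ for $a\in\mathcal G_k$. If the sequence is finite, we are done. Otherwise the $\psi_k$ converge pointwise on $\bigcup_jA_j$ to a contractive homomorphism, which extends to a lift of $\varphi$.
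\end{proof}

\section{The strata of the primitive ideal space}\label{section spaces}

When $n$ is fixed, we write $Q=Q_n$, $Z=Z_n$ and $X=\prim_n(A)=Q\setminus Z$. Let $X_i$ be the connected components of $X$. Let $\partial X_i$ be the set of points outside $X_i$ in its closure in $\prim(A)$. As $X_i$ is closed in $X$, Lemma \ref{lemma closure} gives
\begin{equation}\label{eq boundary}
\partial X_i=\supp F_i,\qquad\text{where }F_i=\overline{X_i}\setminus X_i=\overline{X_i}\cap Z.
\end{equation}

\subsection{The retract maps}

\begin{definition}[{\cite[Definition 4.1.1]{End16}}]\label{def R}
The retract map $R_n\colon\prim_{\leq n}(A)\to2^{\prim_{\leq n-1}(A)}$ is given by $R_n(y)=\{y\}$ for $y\in\prim_{\leq n-1}(A)$ and by $R_n(x)=\partial X_i$ for $x\in X_i$.
\end{definition}

We first extract from semiprojectivity two properties of the spaces $Q_n$. The regularity of $R_n$ is then a matter of topology.

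\begin{proposition}\label{prop circles}
If $A$ is semiprojective, then each $Q_n$ is a Peano space, and the diameters of the circles in $Q_n$ which meet $\prim_n(A)$ have a positive lower bound. If $A$ is projective, then $Q_n$ is also connected and there are no such circles.
\end{proposition}

\begin{proof}
Let $\pi_k\to\pi$ in $\Rep_n$. Apply Lemma \ref{lemma near constant} to the endpoint evaluation $\C([0,1])\to\mathbb C^2$ and $\varphi_k=(\pi_k,\pi)$. For large $k$ we obtain paths from $\pi_k$ to $\pi$, and they converge uniformly to $\pi$. So path components of open subsets of $\Rep_n$ are open. Hence $\Rep_n$ and its image $Q$ are Peano spaces. If $A$ is projective, every pair $(\pi',\pi)$ lifts to a path, so both are connected.

Let $C\subseteq Q$ be a circle meeting $X$. Any section over $C$ defines a homomorphism $\varphi\colon A\to\M_n\otimes\C(S^1)$, and we claim that $\varphi$ does not lift to $\M_n\otimes\mathcal T$. Take an open subarc $U$ of $C$ inside $X$ and a map $f\colon C\to S^1$ of degree one which equals $1$ outside $U$. The sets $S=\supp(C\setminus U)$ and $S\cup U=\supp C$ are closed by Lemma \ref{lemma closure}. Lemma \ref{lemma tietze} thus gives $a\in A$ with $\varphi(a)=1_n\otimes(f-1)$, and the claim follows from Lemma \ref{lemma index}.

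Sections over $C$ exist by Lemma \ref{lemma section}, so for projective $A$ there is no such $C$. Suppose that $A$ is semiprojective and that there are arbitrarily small such circles. By Lemma \ref{lemma section} and compactness, a sequence of them has sections converging uniformly to some $\pi\in\Rep_n$. Almost all of the associated homomorphisms lift by Lemma \ref{lemma near constant}, contrary to the claim.
\end{proof}

\begin{proposition}\label{prop regular}
Assume that $Q_1,\dots,Q_n$ are Peano spaces and that the diameters of the circles in $Q_n$ which meet $X=\prim_n(A)$ have a positive lower bound. Then $R_n$ is lower semicontinuous with finite values, and $\alpha X$ is an ANR of dimension at most $1$. If moreover $Q_1,\dots,Q_n$ are connected and there are no such circles, then $\alpha X$ is an AR.
\end{proposition}

\begin{proof}
By \eqref{eq Z}, $Z$ is a Peano space. A small chord of $Z$ can therefore be closed up, by a small arc in $Z$, to a small circle meeting $X$. So there is $\delta>0$ such that all chords of $Z$ and all circles meeting $X$ have diameter at least $3\delta$. By \eqref{eq access} and Lemma \ref{lemma foot}, there are $\eta>0$ and a locally constant map
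\[r\colon V=\{x\in X:\dist(x,Z)<\eta\}\to Z\]
such that
\begin{equation}\label{eq r}
r(V\cap X_i)\subseteq F_i,\qquad d(x,r(x))\to0\ \text{ as }\dist(x,Z)\to0.
\end{equation}
The inclusion holds because an access arc without its foot is a connected subset of $X$. Note also that the $X_i$ are open and arcwise connected.

\emph{Lower semicontinuity.} Let $S\subseteq\prim_{\leq n-1}(A)$ be closed, and let $W$ be the union of the $X_i$ with $\partial X_i\subseteq S$. We must show that $S\cup W$ is closed. As $W$ is closed in $X$, by Lemma \ref{lemma closure} it suffices that every $z\in\overline W\cap Z$ be supported in $S$. By \eqref{eq r} and \eqref{eq boundary}, $z$ is a limit of points $r(x)$, $x\in V\cap W$, and these are supported in $S$. Hence so is $z$, by Lemma \ref{lemma closure} again.

\emph{Finite values.} The set $K=\{x:\dist(x,Z)=\eta/2\}$ is compact, so $r(K)$ is finite. Put $X_i'=\{x\in X_i:\dist(x,Z)<\eta/2\}$. If $X_i$ meets $K$, follow a path in $X_i$ from $x\in X_i'$ until it first hits $K$. This stays in $V$, so $r(x)\in r(K)$. If $X_i$ misses $K$, then $X_i'$ is empty or all of $X_i$, and $r$ is constant on it. In either case $r(X_i')$ is finite. It is dense in $F_i$ by \eqref{eq r}, so $F_i$ and $\partial X_i$ are finite.

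\emph{Circles in $\alpha X$.} The quotient $\alpha X=Q/Z$ is a Peano space. Let $C$ be a circle in it and $C'=C\setminus\{\infty\}$, a connected subset of $X$. If $\infty\in C$, then $r$ is eventually constant along each end of the open arc $C'$, so both ends converge in $Q$ by \eqref{eq r}. Thus in any case $\overline{C'}$ is a chord of $Z$ or a circle meeting $X$, and $C'$ has $d$-diameter at least $3\delta$. Consequently circles $C_k\subseteq\alpha X$ cannot shrink to a point of $X$. They cannot shrink to $\infty$ either, since then $r$ would eventually be constant on $C_k'$ and \eqref{eq r} would give $\diam C_k'\to0$. Now apply Theorem \ref{thm ward}.

Under the additional assumptions $Z$ is connected, since all pieces in \eqref{eq Z} contain $0$. Then every chord could be closed up to a circle, so there is none. By the previous paragraph the connected space $\alpha X$ has no circles, and so it is an AR.
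\end{proof}

\subsection{Construction of limit structures}\label{section limit structures}

Throughout this subsection we assume, for all $n\leq N$, that $\alpha\prim_n(A)$ is an ANR of dimension at most $1$ and that $R_n$ is lower semicontinuous with finite values.

\subsubsection{A single stratum}
Fix $n$ and a metric $d_\alpha$ on $\alpha X$. The components $X_i$ are open, arcwise connected and countable in number. The sets $F_i$ are finite by \eqref{eq boundary}. A spine of $\alpha X$ meets only finitely many $X_i$, because removing $\infty$ from it leaves finitely many components.

\begin{lemma}\label{lemma components}
The components have the following properties.
\begin{enumerate}
\item[(i)] For each $i$ and $\epsilon>0$ there is $\eta>0$ such that connected subsets of $X_i$ of $d_\alpha$-diameter $<\eta$ have $d$-diameter $<\epsilon$.
\item[(ii)] If $X_i$ misses some spine, then $F_i$ consists of a single point $z_i$.
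\item[(iii)] For each $\epsilon>0$, only finitely many $X_i$ have $d$-diameter $\geq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the closures of a sequence of counterexamples converge to a continuum in $\overline{X_i}$ of diameter $\geq\epsilon$ which the map $Q\to\alpha X$ sends to a point. But this map is finite-to-one on $\overline{X_i}=X_i\cup F_i$.

(ii) Let $X_i$ miss the spine $\Gamma$. An access arc from a point of $X_i$ to $\Gamma$ has foot $\infty$ and otherwise lies in $X_i$. So $X_i$ is not compact, and $F_i\neq\emptyset$. Suppose $z\neq z'$ lie in $F_i$. Points $x,x'\in X_i$ near $z,z'$ are $d_\alpha$-close to $\infty$. If they are near enough, then by \eqref{eq access} and (i) they have access arcs $\beta,\beta'$ which meet only in $\infty$. By Lemma \ref{lemma spine}, $\Gamma\cup\beta\cup\beta'$ is a spine. An arc in $X_i$ from $x$ to $x'$ contains a chord of this spine, which is impossible.

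(iii) Otherwise there are distinct components $X_{i_k}$, all missing a fixed spine, such that the $\overline{X_{i_k}}$ converge to a continuum $L$ of diameter $\geq\epsilon$ and the $z_{i_k}$ converge to a point $z$. As the components are open and disjoint, $L\subseteq Z$. The set $S=\supp\{z,z_{i_1},z_{i_2},\dots\}$ is countable, and it is closed by Lemma \ref{lemma closure}. So $\{y:R_n(y)\subseteq S\}$ is closed. It contains all $X_{i_k}$, and hence $\supp L$ by the same lemma. Since $R_n(y)=\{y\}$ on $\supp L$, we get $\supp L\subseteq S$. Thus the continuum $L$ is countable, hence a point, a contradiction.
\end{proof}

Each $\overline{X_i}=X_i\cup F_i$ has dimension at most $1$ by the sum theorem. By (iii) and Lemma \ref{lemma section} we can choose sections $\tau_i$ over the $\overline{X_i}$ such that, for each $\epsilon>0$, almost all of them have image of diameter $<\epsilon$. Together they restrict to a section $\sigma$ over $X$, \emph{which is fixed from now on}. Applying (i) and uniform continuity to the finitely many remaining $\tau_i$, we find for each $\epsilon>0$ an $\eta>0$ such that
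\begin{equation}\label{eq sigma}
C\subseteq X\text{ connected, of $d_\alpha$-diameter}<\eta\quad\Longrightarrow\quad\diam\sigma(C)<\epsilon.
\end{equation}
In particular $\sigma$ has a limit along any arc which runs through $X_i$ to $\infty$. This limit represents a point of $F_i$, so it is supported in $\partial X_i$.

\begin{lemma}\label{lemma rho}
Let $\Gamma$ be a spine of $\alpha X$. For $x\in X\setminus\Gamma$ let $\varrho_x\in\Rep_n$ be the limit of $\sigma$ along an access arc of $x$ towards its foot.
\begin{enumerate}
\item[(i)] $\varrho_x$ does not depend on the arc, is locally constant in $x$, and is supported in $(\Gamma\cap X)\cup R_n(x)$.
\item[(ii)] For each $\epsilon>0$ there is $\eta>0$, independent of $\Gamma$, such that $d(\sigma_x,\varrho_x)\leq\epsilon$ whenever $x$ has $d_\alpha$-distance $<\eta$ from $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma spine} and \ref{lemma foot} (with $\delta=\infty$), the foot $r(x)$ is well defined and locally constant. Let $x\in X_i$. If $X_i$ meets $\Gamma$, then $x$ has an access arc inside $X_i$, so $r(x)\in X_i$ and $\varrho_x=\sigma_{r(x)}$. Otherwise $r(x)=\infty$, and $\varrho_x=\tau_i(z_i)$ by Lemma \ref{lemma components}(ii). This proves (i), and (ii) follows from \eqref{eq access} and \eqref{eq sigma}.
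\end{proof}

\subsubsection{All strata together}

\begin{definition}
A subset $\Gamma\subseteq\prim(A)$ is a \emph{skeleton} if, for each $n\leq N$, the set $\Gamma_n=(\Gamma\cap\prim_n(A))\cup\{\infty\}$ is a spine of $\alpha\prim_n(A)$, and $R_n(x)\subseteq\Gamma$ for all $x\in\Gamma\cap\prim_n(A)$.

Let $x\in\prim_n(A)\setminus\Gamma$ satisfy $R_n(x)\subseteq\Gamma$, and let $e$ be an access arc from $x$ to $\Gamma_n$ with its foot removed. Then $\Gamma\cup e$ is called an \emph{elementary extension} of $\Gamma$.
\end{definition}

An elementary extension is again a skeleton, by Lemma \ref{lemma spine} and because $R_n$ is constant on $e$. Skeleta are closed in $\prim(A)$: they are finite unions of sets $\Gamma\cap X_i$, and the closure of such a set, if it is non-empty, lies in $(\Gamma\cap X_i)\cup\partial X_i\subseteq\Gamma$.

\begin{lemma}\label{lemma exhaust}
There is a finite or infinite sequence of skeleta, each an elementary extension of its predecessor, whose union contains a dense subset of every $\prim_n(A)$. If all $\alpha\prim_n(A)$ are ARs, the sequence can start with $\emptyset$.
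\end{lemma}

\begin{proof}
For the first skeleton choose spines $\Gamma_N,\dots,\Gamma_1$ in this order. At each step the earlier choices prescribe finitely many points, and any spine can be enlarged by access arcs to contain them. In the AR case take $\Gamma_n=\{\infty\}$ for all $n$.

Any skeleton can be made to contain a given $x\in\prim_n(A)$ by finitely many elementary extensions. Indeed, by induction on $n$ we can first absorb the finite set $R_n(x)\subseteq\prim_{\leq n-1}(A)$, and then at most one more extension is needed. Now let $x$ run through countable dense subsets of the strata.
\end{proof}

For a skeleton $\Gamma$ we put
\[B_\Gamma=\{a\in A:\ x\mapsto\sigma_x(a)\text{ is locally constant on }\prim_n(A)\setminus\Gamma\text{ for each }n\}.\]
With $\varrho$ taken with respect to $\Gamma_n$, define for $a\in A$
\[(\Delta_na)(x)=\varrho_x(a)-\sigma_x(a),\qquad x\in\prim_n(A)\setminus\Gamma.\]
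Since $\pi\mapsto\pi(a)$ is uniformly continuous on $\Rep_n$, Lemma \ref{lemma rho} shows that $\Delta_na$ belongs to $\C_0(\prim_n(A)\setminus\Gamma,\M_n)$. An element of $B_\Gamma$ is constant along access arcs, and $\varrho$ is locally constant. Hence $a\in B_\Gamma$ if and only if $\Delta_na=0$ for all $n$. In particular $B_\Gamma$ is a $C^*$-subalgebra of $A$.

\begin{lemma}\label{lemma subalgebra}
The quotient map $A\to A_\Gamma$ restricts to an isomorphism $B_\Gamma\to A_\Gamma$, and $\dist(a,B_\Gamma)\leq3^N\max_n\|\Delta_na\|$ for all $a\in A$.
\end{lemma}

\begin{proof}
Consider the closed sets $S_n=\Gamma\cup\prim_{\leq n}(A)$, with $S_0=\Gamma$. For $x\in S_n\setminus S_{n-1}=\prim_n(A)\setminus\Gamma$, Lemma \ref{lemma rho}(i) shows that $\varrho_x$ vanishes on $I_{S_{n-1}}$. So an element of $B_\Gamma$ which vanishes on $S_{n-1}$ vanishes on $S_n$. This gives injectivity.

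Given $a=a_0\in A$, we correct it one dimension at a time. By Lemma \ref{lemma tietze} there is $c_n\in I_{S_{n-1}}$ with $\sigma_x(c_n)=(\Delta_na_{n-1})(x)$ on $S_n\setminus S_{n-1}$ and $\|c_n\|=\|\Delta_na_{n-1}\|$. Put $a_n=a_{n-1}+c_n$. We have $\Delta_nc_n=-\Delta_na_{n-1}$, and $\Delta_mc_n=0$ for $m<n$ because $c_n$ vanishes in all representations of dimension less than $n$. Inductively, $\Delta_ma_n=0$ for $m\leq n$. So $a_N$ lies in $B_\Gamma$ and agrees with $a$ on $\Gamma$, which gives surjectivity. Finally $\|c_n\|\leq\|\Delta_na\|+2\|a_{n-1}-a\|$, so that
\[\|a_n-a\|\leq\|\Delta_na\|+3\|a_{n-1}-a\|.\]
The estimate follows.
\end{proof}

\begin{lemma}\label{lemma nccw}
For each skeleton $\Gamma$, the algebra $B_\Gamma$ is a 1-NCCW. If $\Gamma'=\Gamma\cup e$ is an elementary extension with $e\subseteq\prim_n(A)$, then the inclusion $B_\Gamma\subseteq B_{\Gamma'}$ is that of attaching an edge of size $n$.
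\end{lemma}

\begin{proof}
Subdivide the graphs $\Gamma_m$ so that the base points and the finitely many points of the sets $R_m(x)$, $x\in\Gamma\cap\prim_m(A)$, are vertices. Let $V$ be the set of all vertices other than the base points. Then $G=A_V$ is finite-dimensional. Along each open edge $U\cong(0,1)$ of $\Gamma_m$, the section $\sigma$ extends to a homomorphism $A\to\C([0,1],\M_m)$. Its values at $0$ and $1$ are supported in $V$ and so factor through $G$. These maps and $A\to G$ combine to a homomorphism from $A$ to a 1-NCCW, with kernel $I_\Gamma$. Each $\Gamma\setminus U$ is closed, for the same reason as $\Gamma$ is. By Lemma \ref{lemma tietze} the image therefore contains all the ideals $\C_0(U,\M_m)$. As it also maps onto $G$, it is the whole 1-NCCW. So $B_\Gamma\cong A_\Gamma$ is a 1-NCCW.

Identify $e$ with $(0,1]$, the foot corresponding to $0$. Along $e$, the section extends to a homomorphism $\varphi\colon A\to\C([0,1],\M_n)$. Its value $\pi$ at $0$ is supported in $\Gamma$ by Lemma \ref{lemma rho}(i). Thus $a\mapsto(a+I_\Gamma,\varphi(a))$ maps $A$ to the algebra obtained from $A_\Gamma$ by attaching an edge along $\pi$. This map has kernel $I_{\Gamma'}$, and it is onto by Lemma \ref{lemma tietze} with $S=\Gamma$ and $U=e$. By Lemma \ref{lemma subalgebra} it restricts to an isomorphism on $B_{\Gamma'}$. An element $a\in B_\Gamma$ is constant on $e$, so it is sent to $(a+I_\Gamma,\pi(a)\otimes1_{[0,1]})$, as required.
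\end{proof}

\begin{proposition}\label{prop structure}
Under the assumptions of this subsection, $A$ is the closure of the union of a finite or infinite sequence $A_0\subseteq A_1\subseteq\cdots$ of 1-NCCWs, each obtained from its predecessor by attaching an edge of size at most $N$. If all $\alpha\prim_n(A)$ are ARs, one can take $A_0=0$.
\end{proposition}

\begin{proof}
Let $\Gamma^{(k)}$ be the skeleta of Lemma \ref{lemma exhaust} and put $A_k=B_{\Gamma^{(k)}}$. Note that $B_\emptyset=0$ by Lemma \ref{lemma subalgebra}. In view of Lemma \ref{lemma nccw}, only density remains to be shown. By compactness, for each $\eta>0$ the spines $\Gamma^{(k)}_n$ are eventually $\eta$-dense in $\alpha\prim_n(A)$. By Lemma \ref{lemma rho}(ii), the norms $\|\Delta_na\|$ formed with respect to $\Gamma^{(k)}$ therefore become arbitrarily small for each $a\in A$. So does $\dist(a,A_k)$, by Lemma \ref{lemma subalgebra}.
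\end{proof}

\section{The structure theorem}\label{section structure}

\subsection{The main result}

The equivalence of (1), (2) and (3) below is \cite[Theorem 5.1.2]{End16}. Condition (4) is the one through which our proof passes.

\begin{theorem}\label{thm main}
For a separable $N$-subhomogeneous $C^*$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is semiprojective (resp.\ projective).
\item For $n=1,\dots,N$, the space $\alpha\prim_n(A)$ is an ANR (resp.\ an AR) of dimension at most $1$, and the retract map $R_n$ of Definition \ref{def R} is lower semicontinuous and has finite values.
\item $A$ is isomorphic to the limit of a sequence of 1-NCCWs $A_0\to A_1\to\cdots$ (resp.\ of such a sequence with $A_0=0$) in which
\[A_{k+1}=\{(a,f)\in A_k\oplus\C([0,1],\M_{n_k}):f(0)=\pi_k(a)\}\]
for homomorphisms $\pi_k\colon A_k\to\M_{n_k}$ with $n_k\leq N$, and the connecting maps are $a\mapsto(a,\pi_k(a)\otimes1_{[0,1]})$.
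\item For $n=1,\dots,N$, the space $Q_n$ is locally connected and no sufficiently small circle in it meets $\prim_n(A)$ (resp.\ $Q_n$ is connected and locally connected and no circle in it meets $\prim_n(A)$).
\end{enumerate}
\end{theorem}

\begin{proof}
In both versions, $(1)\Rightarrow(4)$ is Proposition \ref{prop circles}, $(4)\Rightarrow(2)$ is Proposition \ref{prop regular}, $(2)\Rightarrow(3)$ is Proposition \ref{prop structure}, and $(3)\Rightarrow(1)$ is Proposition \ref{prop limit}.
\end{proof}

\begin{remark}
Two conventions are implicit in \cite{End16}. First, the sequence in (3) may terminate (equivalently, $n_k=0$ is allowed), as it must for $A=\mathbb C$. Second, $A$ is separable. This is no restriction, since each of (1), (2) and (3) implies it. In case (2) the reason is that homogeneous algebras with second countable spectrum are separable.
\end{remark}

\begin{remark}
The permanence theorem \cite[Theorem 4.3.2]{End16} also covers extensions whose quotient is not subhomogeneous. We have bypassed that theorem and do not reprove it.
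\end{remark}

\end{document}
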